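\documentclass[notitlepage]{article}
\usepackage{amssymb}

\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ddim}{\mathrm{ddim\;}}
\newcommand{\dind}{\mathrm{dind\;}}
\newcommand{\sgrad}{\mathrm{sgrad\;}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bq}{/\!\!/}

\begin{document}

\pagestyle{plain}

\title{Isotropic Level Sets and Geodesic Flows on Bi-quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Bolsinov and Jovanovi\'c: on every
bi-quotient of a compact Lie group, the geodesic flow of the metric induced
by a bi-invariant metric has a complete non-commutative algebra of
polynomial integrals, and is also Liouville integrable with $C^\infty$
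integrals. The original dimension count is replaced by one observation: each
level set of the integrals is the image of a single fibre of the moment map,
and such a fibre is isotropic.
\end{abstract}

{\small
\centerline{{\bf Key words:} geodesic flows, bi-quotients, moment map,}
\centerline{non-commutative integrability, isotropic submanifolds}
}

\setcounter{section}{-1}

\section{Introduction}

Our aim is to prove the integrability of geodesic flows on bi-quotients of
compact Lie groups without counting independent integrals.

Throughout, $(M,\omega)$ is a connected symplectic manifold of dimension
$2n>0$, with Poisson bracket $\{\cdot,\cdot\}$. A function $h$ on $M$ defines
the Hamiltonian system
$$
\dot x=\sgrad h(x),
\leqno(0.1)
$$
whose integrals are the functions commuting with $h$.

\begin{definition}{\rm
The system (0.1) is {\it Liouville integrable} if it has $n$ pairwise
commuting $C^\infty$ integrals which are independent on a dense open set.}
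\end{definition}

In the non-commutative version of this notion, due to Mishchenko and Fomenko
[10] and Nekhoroshev [11], one asks instead for a {\it complete algebra} of
integrals (definition 1.1 below).

Let $G$ be a compact connected Lie group and $U\subset G\times G$ a closed
subgroup which acts freely on $G$ by $(a,b)\cdot g=agb^{-1}$. The manifold
of orbits $Q=G\bq U$ is a {\it bi-quotient}. For $U=K\times H$ it is written
$K\backslash G/H$. Any bi-invariant metric on $G$ descends to a metric
$ds_0^2$ on $Q$ for which $G\to Q$ is a Riemannian submersion.

The first integrable geodesic flows on non-homogeneous bi-quotients were
found by Paternain and Spatzier [12] and Bazaikin [2]. Bolsinov and
Jovanovi\'c proved that the flow of $ds_0^2$ is integrable, in both senses,
on all spaces $G/H$ and $K\backslash G/H$ [3, 4]. In their survey [5] a
general $U$ is brought to this case by writing $G\bq U$ as
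$\Delta G\backslash (G\times G)/U$. The proof in [4] uses two commuting
families of integrals. To each family it attaches a possibly singular
algebraic subset of the Lie algebra $\g$, and it finds the generic tangent
spaces and orbit dimensions of this subset. The two counts are then added,
and a lemma on commuting algebras gives completeness.

The work closest to ours is that of Jovanovi\'c [9], who projects the
invariant isotropic tori of the flow on $G$ to the quotient. His argument
produces smooth integrals, and it assumes that some horizontal vector is a
regular element of $\g$. This fails already for $S^n=SO(n+1)/SO(n)$,
$n\ge 4$. Zung [14] proved a general theorem on the integrability of reduced
systems, but it concerns generic points of the whole orbit space, not a
prescribed level of the moment map. Invariant polynomials on $\g\oplus\g$
are also used by Feh\'er [8], for reduction by conjugations.

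We keep the integrals of [4] and the idea, from [9], of projecting isotropic
manifolds. The new step is to project {\it all} horizontal fibres of the
moment map of $G\times G$, whether they are tori or not, and to recognize
their images as the level sets of the polynomial integrals. Regular and
singular elements of $\g$ then need not be distinguished. (The
Gelfand--Cetlin systems are another case where even the singular level sets
are isotropic [6, 7].) The steps are these:

\begin{itemize}

\item An algebra is complete if its level sets are images of isotropic
manifolds. A complete algebra of integrals containing a proper Hamiltonian
gives Liouville integrability (section 1). For the second fact we use
Brailov's gluing construction, as adapted in [4]. It is not new, and we prove
it in full so that no result of [3, 4, 5, 9] is needed.

\item The fibres of the moment map $T^*G\to\g\oplus\g$ are isotropic
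(section 2).

\item Invariant polynomials separate the orbits of $U$, so every level set
of the integrals on $T^*Q$ is the image of one such fibre. This proves the
theorem, for all $U$ at once (section 3).

\end{itemize}

Besides basic facts on moment maps and reduction, recalled in section 2, we
use Sard's theorem (the critical values of a smooth map have measure zero).
For the Liouville part we also use Ehresmann's theorem (a proper submersion
is locally trivial) and the Darboux theorem for Poisson structures of
constant rank. Lie algebras are denoted by the Gothic letters corresponding
to their groups.

\section{Non-commutative integrability}

Let $(M,\omega)$ be real analytic, and let $\F$ be an algebra of analytic
functions on $M$ closed under the Poisson bracket. Put
$$
F_x=\{df(x),\ f\in\F\}\subset T_x^*M,\qquad
D_x=\bigcap_{f\in\F}\ker df(x)\subset T_xM .
$$
The maximum $l$ of $\dim F_x$ is denoted by $\ddim\F$. The points where it
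is attained are called {\it regular}. By analyticity they form a dense open
set.

\begin{definition}{\rm
The algebra $\F$ is {\it complete} if, at the regular points, the kernel of
the Poisson structure on $F_x$ has dimension $2n-l$. Writing $\dind\F$ for
the dimension of this kernel, the condition is $\ddim\F+\dind\F=\dim M$.}
\end{definition}

The form $\omega$ identifies $F_x$ with the skew-orthogonal complement
$D_x^\omega$, and the kernel with $D_x^\omega\cap D_x$. Since
$\dim D_x=2n-l$, completeness means that $D_x$ is isotropic at the regular
points.

By the {\it level set} of $\F$ through $x$ we mean the set of all $x'\in M$
such that $f(x')=f(x)$ for every $f\in\F$.

\begin{lemma}
Suppose that every level set of $\F$ is the image of a smooth map
$j:P\to M$ with $j^*\omega=0$. Then $\F$ is complete.
\end{lemma}

{\it Proof.}
Let $x$ be regular, and let $j(P)$ be the level set through $x$. Take
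$f_1,\dots,f_l\in\F$ independent at $x$, and extend them to coordinates on a
cube $V$ around $x$. As $l$ is maximal, $df_1,\dots,df_l$ span the
differentials of all functions of $\F$ on $V$. Hence $j(P)\cap V$ is the
coordinate slice
$$
N=\{x'\in V,\ f_i(x')=f_i(x),\ i=1,\dots,l\},
$$
and $T_xN=D_x$. The smooth map $j:j^{-1}(V)\to N$ is onto. By Sard's theorem
its regular values are dense in $N$, and $\omega|_N$ vanishes at each of them
because $j^*\omega=0$. By continuity it vanishes at $x$.
q.e.d.

\begin{theorem}
Let $\F$ be complete, and let $h\in\F$ be a non-constant proper function
with $\{h,\F\}=0$. Then the system (0.1) is Liouville integrable.
\end{theorem}

{\it Proof.}
Take $f_1=h,f_2,\dots,f_l\in\F$ independent at one point, and hence on a
dense open set. The map $\phi=(f_1,\dots,f_l)$ is proper, so its critical
values form a closed set, which is nowhere dense by Sard's theorem. As $\phi$
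is a submersion on a dense open set, the union $M_0$ of its regular fibres
is open and dense in $M$.

By Ehresmann's theorem the connected components of these fibres form a
manifold $B$, with local coordinates $f_1,\dots,f_l$, and the projection
$\pi:M_0\to B$ is a proper submersion. On $M_0$ the forms $df_i$ span $F_x$.
So all functions of $\F$, including the brackets $\{f_i,f_j\}$, descend to
$B$. Thus $B$ is a Poisson manifold and $\pi$ is a Poisson map. By
completeness the structure on $B$ has constant corank $r=2n-l$. Its rank is
$l-r=2k$, where $k+r=n$.

By the Darboux theorem [13], each point of $B$ is the origin of coordinates
$p_1,\dots,p_k$, $q_1,\dots,q_k$, $z_1,\dots,z_r$ with
$\{p_i,q_i\}=-\{q_i,p_i\}=1$ and all other brackets zero. The $n$ functions
$$
u_i=p_i^2+q_i^2\quad (i\le k),\qquad u_{k+i}=z_i^2\quad (i\le r)
$$
commute. Put $\rho=u_1+\dots+u_n$. By a {\it ball} we mean a set
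$\{\rho<\varepsilon\}$ such that $\{\rho\le\varepsilon\}$ is a compact subset
of the chart. Let $\chi(t)=e^{1/(t-\varepsilon)}$ for $t<\varepsilon$ and
$\chi(t)=0$ otherwise. The functions
$$
v_1=\chi(\rho),\qquad v_i=\chi(\rho)\,u_i\quad (i=2,\dots,n)
$$
commute and vanish outside the ball. They are independent on a dense open
subset of the ball, since
$$
dv_1\wedge\dots\wedge dv_n=
\chi'(\rho)\,\chi(\rho)^{n-1}\,du_1\wedge\dots\wedge du_n .
$$
As $\pi$ is proper, the functions $v_i\circ\pi$ extend by zero to compactly
supported smooth functions on $M$.

Choose a maximal family of pairwise disjoint balls $B_1,B_2,\dots$; it is at
most countable. Its union is dense in $B$, because every non-empty open set
contains a ball. Let $g_1^\alpha,\dots,g_n^\alpha$ be the functions on $M$
obtained from $B_\alpha$, and set
$$
g_i=\sum_\alpha c_\alpha g_i^\alpha .
$$
Here $c_\alpha>0$ is so small that the $C^\alpha$--norms of
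$c_\alpha g_1^\alpha,\dots,c_\alpha g_n^\alpha$, for a fixed Riemannian
metric on $M$, are less than $2^{-\alpha}$. Then the $g_i$ are smooth.

On $\pi^{-1}(B_\alpha)$ we have $g_i=c_\alpha g_i^\alpha$. There the $g_i$
commute with each other and are independent on a dense open subset. They
also commute with $h$, being locally functions of $f_1,\dots,f_l$. The union
of the sets $\pi^{-1}(B_\alpha)$ is dense in $M$, so the commutation
relations hold everywhere.
q.e.d.

\section{Moment map}

Fix a bi-invariant metric on $G$, and let $\langle\cdot,\cdot\rangle$ be the
corresponding $\Ad$--invariant scalar product on $\g$. We use the metrics to
identify vectors with covectors, both on $G$ and on $Q=G\bq U$. Write
$TG=G\times\g$, where $(g,\xi)$ is the left translate of $\xi$ to $g$. The
symplectic form on $TG$ is $\omega_G=d\theta$, with
$\theta=\langle\xi,g^{-1}dg\rangle$.

The group $G\times G$ acts on $TG$ by
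$(a,b)\cdot(g,\xi)=(agb^{-1},\Ad_b\xi)$. Evaluating $\theta$ on the
generators of this action gives the equivariant moment map
$$
\Phi:TG\to\g\oplus\g,\qquad \Phi(g,\xi)=(\Ad_g\xi,-\xi).
\leqno(2.1)
$$
It is a Poisson map for the Lie--Poisson bracket on $\g\oplus\g$, taken with
the appropriate sign.

\begin{lemma}
Every non-empty fibre of $\Phi$ is an isotropic submanifold of $TG$.
\end{lemma}

{\it Proof.}
By (2.1) the fibre through $(g,\xi)$ is $\{(ga,\xi),\ a\in G_\xi\}$, where
$G_\xi$ is the centralizer of $\xi$ in $G$. On it $\theta$ becomes the
left-invariant form $\langle\xi,a^{-1}da\rangle$ on $G_\xi$. This form is
closed, since
$\langle\xi,[\eta,\zeta]\rangle=\langle[\xi,\eta],\zeta\rangle=0$ for
$\eta,\zeta\in\g_\xi$.
q.e.d.

\medskip

We recall the reduction of a cotangent bundle at zero momentum (see
[1, \S 4.3] and [12, \S 3]). The vectors orthogonal to the $U$--orbits in
$G$ form the horizontal subbundle
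$$
Z=\Phi^{-1}(\mathfrak u^\perp)\subset TG .
\leqno(2.2)
$$
The differential of $G\to Q$ restricts to an analytic surjective submersion
$\tau:Z\to TQ$. Its fibres are the $U$--orbits in $Z$, and it maps each
horizontal space isometrically onto a tangent space of $Q$. It takes the
canonical one-form of $TQ$ back to $\theta|_Z$, so that
$$
\tau^*\omega_Q=\omega_G|_Z .
\leqno(2.3)
$$
A $U$--invariant function $f$ on $TG$ defines a function $\bar f$ on $TQ$ by
$\bar f\circ\tau=f|_Z$. The field $\sgrad f$ is tangent to $Z$ by Noether's
theorem, and it projects to $\sgrad\bar f$ by (2.3). Hence $f\mapsto\bar f$
preserves Poisson brackets.

We shall also use a classical property of compact groups.

\begin{lemma}
The algebra $\R[\g\oplus\g]^U$ of $\Ad_U$--invariant polynomials separates
the orbits of $U$ in $\g\oplus\g$.
\end{lemma}

{\it Proof.}
Two distinct orbits are disjoint compact sets. By the Weierstrass theorem
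some polynomial is negative on one and positive on the other. Its average
over $U$ is an invariant polynomial with the same property.
q.e.d.

\section{Bi-quotients of Lie groups}

For $p\in\R[\g\oplus\g]^U$ the function $p\circ\Phi$ is $U$--invariant. Let
$f_p=\overline{p\circ\Phi}$ be the induced function on $TQ$, and put
$$
\F=\{f_p,\ p\in\R[\g\oplus\g]^U\}.
$$

\begin{theorem} {\bf [4, 5]}
Let $Q=G\bq U$ be a bi-quotient of a compact connected Lie group, and let
$ds_0^2$ be the metric induced by a bi-invariant metric on $G$. Then:

(i) $\F$ is a complete algebra of integrals of the geodesic flow of
$ds_0^2$, and these integrals are analytic and polynomial in the velocities;

(ii) the geodesic flow is Liouville integrable with $C^\infty$ integrals.
\end{theorem}

{\it Proof.}
The maps $\Phi$ and $\tau$ are analytic and linear in the velocities, so
each $f_p$ is analytic and polynomial in the velocities. The Lie--Poisson
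bracket of two invariant polynomials $p,q$ is an invariant polynomial, and
$\{f_p,f_q\}=f_{\{p,q\}}$ by section 2. The Hamiltonian $h$ of the geodesic
flow is $f_{p_0}$, where
$p_0(\eta,\zeta)=\frac12\langle\zeta,\zeta\rangle$ is a Casimir function on
$\g\oplus\g$. Thus $\F$ is an algebra of integrals, and it contains $h$.

Now take any $x=\tau(z)\in TQ$, $z\in Z$, and let $P=\Phi^{-1}(\Phi(z))$. By
(2.2), $P$ lies in $Z$. We claim that
$$
\mbox{the level set of $\F$ through $x$ is $\tau(P)$.}
\leqno(3.1)
$$
Indeed, by lemma 2.2 a point $\tau(z')$, $z'\in Z$, lies in this level set
if and only if $\Phi(z')$ and $\Phi(z)$ are in the same $U$--orbit. Since
$\Phi$ is equivariant, this says that the $U$--orbit of $z'$ meets $P$, that
is, $\tau(z')\in\tau(P)$.

By (2.3) and lemma 2.1, the map $j=\tau|_P$ satisfies
$j^*\omega_Q=\omega_G|_P=0$. So $\F$ is complete by lemma 1.1, which proves
(i). As $Q$ is compact, $h$ is proper, and (ii) follows from theorem 1.1.
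q.e.d.

\begin{remark}{\rm
For $U=K\times H$ we have
$\R[\g\oplus\g]^U=\R[\g]^K\otimes\R[\g]^H$. So $\F$ is generated by the
$K$--invariant polynomials in $\Ad_g\xi$ and the $H$--invariant polynomials
in $\xi$. These are the two families of [4], and the proof above shows that
their sum is complete.}
\end{remark}

\begin{remark}{\rm
The dimension of the regular level sets can be read off afterwards. Let
$z=(g,\xi)\in Z$ lie over a regular point, and let $U_y$ be the stabilizer
of $y=\Phi(z)$ in $U$. By equivariance, the kernel of $dj$ at any point of
$P$ is the tangent space to the $U_y$--orbit. Since $U$ acts freely, $j$ has
constant rank $\dim G_\xi-\dim U_y$, and (3.1) gives
$$
\dind\F=\dim G_\xi-\dim U_y .
$$
For the sphere $SO(n+1)/SO(n)$, $n\ge2$, and $\xi\ne0$, one has
$\g_\xi=\mathfrak{so}(2)\oplus\mathfrak{so}(n-1)$ and
$\mathfrak u_y=\mathfrak{so}(n-1)$. The level sets are then one-dimensional:
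they are the closed geodesics.}
\end{remark}

\end{document}
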